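\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[problem]{Theorem}
\newtheorem{lemma}[problem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}

\title{A simple construction of dense $r$-graphs in which\\
every $(r+1)$-set spans $0$ or $2$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and F\"uredi asked how dense an $r$-graph can be if any $r+1$ of its
vertices span either $0$ or $2$ edges. Using constant weight codes over finite
fields, Jain, Luo, and Mubayi recently obtained density $1/(32r^3)$. We give a
simpler construction, based on adding up every second element of an ordered set.
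Its analysis is a single chain of inequalities, and it gives the larger density
$1/(2r^2)$ for all $r\ge 2$ and any number $n\ge r$ of vertices.
\end{abstract}

\section{Introduction} \label{sec::Int}

In a complete bipartite graph, any three vertices span either no edge or two
edges, and about half of all pairs can be edges. In 1984, Frankl and
F\"uredi~\cite{FF} asked what happens for $r$-uniform hypergraphs, or
\emph{$r$-graphs} for short.

\begin{problem}[Problem~1 in~\cite{FF}] \label{pro::0or2}
How many edges can an $r$-graph on $n$ vertices have if each $(r+1)$-set of its
vertices spans $0$ or $2$ edges?
\end{problem}

Frankl and F\"uredi classified these hypergraphs for $r=3$, and for general $r$
they obtained asymptotic density $2^{1-r}$ from random points on a sphere. An
argument of de Caen~\cite{deCaen} shows that the asymptotic density is at most
$1/r$. This is attained for $r=4$; see Gunderson and Semeraro~\cite{GS}.

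The first lower bound polynomial in $1/r$ is due to Jain, Luo, and
Mubayi~\cite[Theorem~2]{JLM}, who constructed examples with at least
$\frac{1}{32r^3}\binom nr$ edges for all $r\ge2$ and $n\ge 4r^2$. They start
from an $(r-1)$-graph that forms a constant weight code of minimum distance at
least $6$, obtained from a theorem of Graham and Sloane~\cite{GrahamSloane} or
from a Sidon set in $\mathbb F_q^2$. They then take its upper shadow, blow this
up, and pass to a random induced subgraph.

In this note, we write down the edges directly, using only the order of the
integers and one congruence to an arbitrary modulus. No code, Sidon set, prime,
or upper shadow is needed. The resulting theorem contains that of Jain, Luo, and
Mubayi, and improves their bound by a factor of $16r$.

\begin{theorem} \label{thm::main}
For all integers $n\ge r\ge 2$, some $r$-graph $\mH$ on $n$ vertices has
exactly $0$ or $2$ edges in each $(r+1)$-set and satisfies
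\[
    |\mH|\ge \frac{1}{2r^2}\binom nr .
\]
\end{theorem}

If an $(r+1)$-set is also allowed to span one edge, then
Problem~\ref{pro::0or2} becomes the Tur\'an problem for $H_3^r$, the $r$-graph
with $r+1$ vertices and three edges. Sidorenko~\cite{Sidorenko} showed that its
Tur\'an density satisfies $\pi(H_3^r)\ge r^{-2}$. After improvements by
Clemen~\cite{Clemen} and by Yang and Zhu~\cite{YZ}, Pikhurko, Yang, and
Zhu~\cite{PYZ} proved that $\pi(H_3^r)=\Theta(1/r)$; they also report an
independent proof by Pickhardt. These results do not give lower bounds for
Problem~\ref{pro::0or2}, as they do not exclude $(r+1)$-sets with a single edge.

Our construction combines two known ideas. The first is to sort the $r$-subsets
of $\{1,\ldots,q\}$ by their sum modulo $q$. This was used by Graham and
Sloane~\cite{GrahamSloane} for codes and by Sidorenko~\cite{Sidorenko} for
$H_3^r$. The second is to group $r$-sets by their second, fourth, \ldots\
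elements, which is the standard way to partition a complete $r$-graph into
complete $r$-partite $r$-graphs; see Leader, Mili\'cevi\'c, and Tan~\cite{LMT}.
Our observation is that summing only these elements makes the $r$-subsets of an
$(r+1)$-set agree in pairs. The passage from $q$ to $n$ vertices is the blow-up
argument of~\cite[Lemma~7]{JLM}, carried out with random labels.

We prove Theorem~\ref{thm::main} in Section~\ref{sec::pro}, without using any
outside result. Section~\ref{sec::Con} contains a few further remarks.

\section{Proof of Theorem~\ref{thm::main}} \label{sec::pro}

Let $q\ge r$ be an integer and write $[q]=\{1,\ldots,q\}$. For an $r$-set
$X=\{x_1<\cdots<x_r\}\subseteq[q]$, put
\[
    a(X)=x_2+x_4+\cdots
    \qquad\text{and}\qquad
    b(X)=x_1+x_3+\cdots .
\]
For each residue $c$ modulo $q$, define an $r$-graph on $[q]$ by
\[
    \G_c=
    \begin{cases}
        \{X: a(X)\equiv c\} & \text{if $r$ is odd},\\
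        \{X: a(X)\equiv c \text{ or } b(X)\equiv c\} & \text{if $r$ is even}.
    \end{cases}
\]

\begin{lemma} \label{lem::chain}
Every $(r+1)$-subset of $[q]$ spans exactly $0$ or $2$ edges of $\G_c$.
\end{lemma}

\begin{proof}
Let $T=\{t_0<t_1<\cdots<t_r\}\subseteq[q]$, and write $X_i=T\setminus\{t_i\}$,
$a_i=a(X_i)$, and $b_i=b(X_i)$. Going from $X_{i-1}$ to $X_i$ lowers the $i$th
smallest element from $t_i$ to $t_{i-1}$ and changes nothing else. So this step
subtracts $t_i-t_{i-1}$ from $a$ if $i$ is even, and from $b$ if $i$ is odd,
while the other sum stays the same. For odd $r$, we obtain the chain
\[
    a_0=a_1>a_2=a_3>\cdots>a_{r-1}=a_r .
\]
For even $r$, we have $a_r=t_1+t_3+\cdots+t_{r-1}=b_0$, and we obtain the chain
\[
    a_0=a_1>\cdots>a_{r-2}=a_{r-1}>a_r=b_0>b_1=b_2>\cdots>b_{r-1}=b_r .
\]
In either chain, each gap $t_i-t_{i-1}$ is subtracted at most once, so the two
ends differ by at most $t_r-t_0<q$. Hence at most one of the values in the chain
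is congruent to $c$ modulo $q$. Each value belongs to exactly two of the sets
$X_i$, so either none or exactly two of these sets are edges of $\G_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Take $q=r^2$. Choose a residue $c$ modulo $q$ and a label $f(v)\in[q]$ for each
of the $n$ vertices $v$, all uniformly and independently at random. Let $\mH$
consist of the $r$-sets $X$ that have $r$ distinct labels and satisfy
$f(X)\in\G_c$.

Consider an $(r+1)$-set $S$ of vertices. If its labels are distinct, then it
spans $0$ or $2$ edges by Lemma~\ref{lem::chain}. If two vertices $u,v\in S$
share a label, then the only possible edges in $S$ are $S\setminus\{u\}$ and
$S\setminus\{v\}$. These two sets carry the same labels, so both or neither are
edges.

A given $r$-set has distinct labels with probability at least
$1-\binom r2/q\ge 1/2$. Given such labels, at least one of the $q$ choices of
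$c$ makes it an edge. Therefore $\mathbb E|\mH|\ge\frac1{2r^2}\binom nr$, and
some choice of $c$ and $f$ gives the required $r$-graph.
\end{proof}

\section{Concluding remarks} \label{sec::Con}

The choice $q=r^2$ was made for convenience. With $q=\binom r2$, the probability
that $r$ labels are distinct tends to $1/e$ as $r\to\infty$, and the same proof
gives density at least $(2/e-o(1))r^{-2}$. For even $r$ the bound doubles, since
$0<a(X)-b(X)<q$ and so each $r$-subset of $[q]$ lies in exactly two of the
$r$-graphs $\G_c$.

Jain, Luo, and Mubayi~\cite[Theorem~4]{JLM} also studied the relaxed problem in
which an $(r+1)$-set may span any of $0,2,\ldots,2k$ edges. For fixed $k\ge2$,
they obtained density $\Omega\bigl(r^{-1-4/k}(\log r)^{1/k}\bigr)$. Our
$r$-graphs satisfy this condition too, so Theorem~\ref{thm::main} improves that
bound for $k=2$ and $k=3$. For $k\ge4$ and large $r$, their bound is the larger
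one.

The optimal asymptotic density in Problem~\ref{pro::0or2} is now known to lie
between $1/(2r^2)$ and $1/r$. Since $\pi(H_3^r)=\Theta(1/r)$, an upper bound of
smaller order than $1/r$ would have to use the absence of $(r+1)$-sets with a
single edge. It would be interesting to determine the correct exponent of $r$.

\end{document}
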